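\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite speed of propagation for rough Euler flows]{Finite Speed of Propagation and Changes at a Distance for Rough Planar Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A change to a planar Euler flow reaches distant points through the pressure and through the transport of vorticity. We determine how rough the flow can be before transport also becomes instantaneous. If the vorticity lies in $L^2$, or only in weak $L^2$, then the displacement of the fluid particles is uniformly bounded, although the velocity may be unbounded. This fails for a vorticity lying in every $L^p$ with $p<2$. We deduce global existence for data with uniformly locally finite energy and enstrophy and no decay, and we show that far-away changes in this class have a uniformly small effect on a bounded solution. For vorticity of one sign no regularity is needed: the support of every vortex sheet solution has diameter $O(t^{1/4})$.
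\end{abstract}

\maketitle

\section{Introduction and Statement of the Main Theorems}

The motion of an ideal fluid in the plane is described by
\begin{equation*}
(E)\qquad \partial_t u+u\cdot\nabla u=-\nabla p,\qquad \dv u=0,\qquad u|_{t=0}=u^0 .
\end{equation*}
The vorticity $\omega=\partial_1u_2-\partial_2u_1$ is carried by the flow. When it is integrable, we take $u=K*\omega$, where $K(x)=x^\perp/(2\pi|x|^2)$. Yudovich \cite{Yud} proved existence and uniqueness for bounded vorticity. Weak solutions exist for vorticity in $L^1\cap L^p$ \cite{DM} and for vortex sheets of one sign \cite{Delort}, but recent work shows that uniqueness can fail even for vorticity in every finite $L^p$ \cite{Choi,HQSZ}. Without decay at infinity, the basic theorem is that of Serfati \cite{Serfati,AKLN}, for bounded velocity and bounded vorticity. See \cite{Zelik,Gallay,CobbKoch} for growth bounds and for growing velocities. The global existence results we know for unbounded vorticity that is only controlled uniformly locally require either all the local $L^p$ norms, with slow growth in $p$ \cite{Taniuchi}, or one such norm with $p>2$ together with integrability \cite{CS}.

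Cozzi and Kelliher \cite{CK} argued that a non-decaying solution is physically meaningful only if changes made far away have little effect on it. They proved that this is so when both the original and the changed flow have bounded velocity and vorticity. We ask how rough such a change may be. The obstacle is that rough vorticity might travel in from far away in no time at all, so the underlying question is whether vorticity moves at a finite speed.

For compactly supported vorticity in $L^p$ with $p>2$ the answer is elementary. The $L^p$ norms are conserved, so the velocity is bounded. For $p\le2$ the velocity is unbounded in general. Hounie, Lopes Filho and Nussenzveig Lopes \cite{HLL} studied this range, together with vortex sheets, and estimated how much vorticity can lie outside a large ball. Their estimates give decay at infinity. To our knowledge it has remained open whether the support stays bounded.

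Scaling indicates where the threshold should be. Let $U$ be the Lamb--Chaplygin dipole, a traveling wave of speed one with bounded, compactly supported vorticity. Then
\begin{equation}\label{dipole}
u(t,x)=v\,U\Big(\frac{x-vte_1}{r}\Big)
\end{equation}
solves $(E)$ and travels at speed $v$. Its vorticity has $L^p$ norm $C_p\,v\,r^{2/p-1}$. Thus an arbitrarily small $L^p$ norm permits an arbitrarily large speed if $p<2$, while the $L^2$ norm is itself a speed. The case $p=2$ cannot be settled from the regularity of the velocity alone. Indeed, for every $v$ there is a compactly supported divergence-free field $W$ with $\norm{\nabla W}_{L^2}\le1$ that equals $ve_1$ on a small disk, and $W(x-vte_1)$ carries this disk at speed $v$. We show that an Euler flow cannot behave in this way.

Write
\[
\norm{f}_{*}=\sup_{\lambda>0}\lambda\,\big|\{|f|>\lambda\}\big|^{1/2}\le\norm{f}_{L^2}
\]
for the weak $L^2$ quasinorm, and $\norm{f}_{*,F}=\norm{f\mathbf 1_F}_*$. The notions of solution used below are recalled in Section \ref{prelim}. Our main result is the following.

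\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\omega$ be a Lagrangian solution of $(E)$ with flow $X_t$, and suppose that $\omega^0\in L^1(\R^2)$ and $\norm{\omega^0}_*<\infty$. Then for almost every $a\in\R^2$ and all $t$,
\[
|X_t(a)-a|\le C\Big(\norm{\omega^0}_*\,t+\big(\norm{\omega^0}_{L^1}\,t\big)^{1/2}\Big).
\]
In particular, every weak solution with $\omega\in L^\infty(0,T;L^1\cap L^2)$ and compactly supported $\omega^0$ has compactly supported vorticity at all times.
\end{thm}

The estimate behind Theorem \ref{main} is local, so it applies to flows without decay. For a divergence-free field $u$ with vorticity $\omega$, set
\[
\norm{u}_{ul}=\sup_{z\in\R^2}\Big(\norm{u}_{L^2(B_1(z))}+\norm{\omega}_{*,B_1(z)}\Big).
\]
This is finite if the energy and the enstrophy are bounded uniformly on unit balls.

\begin{thm}\label{exist}
Let $u^0$ be divergence-free with $\norm{u^0}_{ul}\le A$. Then $(E)$ has a weak solution $u\in C([0,\infty);L^2_{loc})$, with pressure given by \eqref{pressure}, such that
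\begin{equation}\label{growth}
\norm{u(t)}_{ul}\le CAe^{CAt}
\end{equation}
and, for every ball $B_r(z)$ and every $q\in(1,\infty]$,
\begin{equation}\label{cone}
\norm{\omega(t)}_{L^q(B_r(z))}\le\norm{\omega^0}_{L^q(B_{r+R(t)}(z))},\qquad R(t)=3e^{CAt}.
\end{equation}
The constant $C$ is absolute.
\end{thm}

By \eqref{cone}, uniformly local $L^p$ vorticity persists for all time whenever $p\ge2$. We also obtain the locality principle of \cite{CK}, in qualitative form, for rough changes.

\begin{cor}\label{local}
Let $u^{(1)}$ be a solution with bounded velocity and vorticity and with pressure \eqref{pressure}. Given $A,T,\epsilon>0$, there is $R$ with the following property. Suppose that $\norm{u^{(2)}(0)}_{ul}\le A$, that the two initial vorticities agree on $B_R$, and that $\norm{u^{(1)}(0)-u^{(2)}(0)}_{L^2(B_R)}\le1/R$. Then every solution $u^{(2)}$ with the properties listed in Theorem \ref{exist} satisfies
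\[
|u^{(1)}-u^{(2)}|\le\epsilon\quad\text{on }[0,T]\times B_1 .
\]
\end{cor}

\begin{remark}
Weak $L^2$ is the exact threshold for Corollary \ref{local}. Take $u^{(1)}=0$, and let $u^{(2)}$ be the dipole \eqref{dipole}, started at $-ve_1$ with $v$ large. It reaches the origin at time $1$, with velocity of size $v$. As $r\to0$, its energy and the $L^p$ norms of its vorticity, $p<2$, tend to zero. For small $r$ it also satisfies $\lambda^2|\{|\omega|>\lambda\}|\le h(\lambda)$, where $h\ge1$ is any prescribed function tending to infinity.
\end{remark}

Below the threshold, the failure already occurs for a single compactly supported datum.

\begin{thm}\label{sharp}
There is a compactly supported $\omega^0$, odd in $x_2$, with finite energy and belonging to $L^p$ for all $1\le p<2$, that has the following property. Symmetric Lagrangian solutions with datum $\omega^0$ exist, and for each of them the support of $\omega(t)$ is unbounded for every $t>0$.
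\end{thm}

This example uses both signs of vorticity. With one sign, nothing beyond finite mass is needed.

\begin{thm}\label{sign}
Let $\omega$ be a nonnegative measure solution. Suppose that $\omega^0$ is supported in $\overline B_{R_0}$ and has its center of mass at the origin, and set $J=\int|x|^2\,d\omega^0$. Then, with $C$ an absolute constant,
\[
\supp\omega(t)\subset\big\{x:\ |x|^4\le16R_0^4+CJt\big\}.
\]
\end{thm}

For bounded nonnegative vorticity, Marchioro \cite{Marchioro} bounded the diameter of the support by $O(t^{1/3})$, and this was extended to $L^p$, $p>2$, in \cite{LL}. Iftimie, Sideris and Gamblin \cite{ISG} obtained $O((t\log t)^{1/4})$, and Serfati \cite{Serfati2} obtained $t^{1/4}$ up to an iterated logarithm. Theorem \ref{sign} has no logarithm and covers vortex sheets. Its proof refines the moment method in the appendix of \cite{ISG} by keeping the bilinear structure of the moment equations. The argument is short, and the removal of the logarithm for bounded vorticity may have been noticed elsewhere. The point here is that no regularity enters.

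We now describe the proof of Theorem \ref{main}. We surround a ball of fluid by a circle that expands at a fixed speed. We then integrate over this fluid a weight that is very large near the circle. While the integral is bounded, the part of the fluid that lies close to the circle has very small area. Vorticity in weak $L^2$ carried by a set induces a bounded \emph{mean} velocity on any set of comparable area, so this fluid cannot propel itself through the circle. It could still be pushed through by concentrated vorticity that it meets on the way. Whenever enough such vorticity approaches, we add it to the fluid being followed and move the circle a little beyond it. Vorticity is transported, so each piece is added only once, and the total cost of these moves is small.

Estimating the fluid near a front layer by layer is an idea familiar from De Giorgi's iteration and from \cite{Marchioro,ISG}. In Theorem \ref{exist} we combine the displacement bound with local energy estimates at a large, time-dependent scale, as introduced by Zelik \cite{Zelik} and developed in \cite{Gallay,CobbKoch}. Theorem \ref{sharp} uses the fact, from \cite{ILL}, that energy forces positive vorticity in a half-plane to travel.

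Some questions are not settled here. We obtain no rate in Corollary \ref{local}. We do not know whether the exponential bounds in Theorem \ref{exist} are optimal, and we do not know whether the exponent $1/4$ in Theorem \ref{sign} can be lowered.

\section{Definitions and Preliminary Lemmas}\label{prelim}

We write $B_r=B_r(0)$, $\bar x=(x_1,-x_2)$ and $\Hp=\{x_2>0\}$. Constants $C$ and $c$ are absolute unless stated otherwise. For every measurable set $F$,
\begin{equation}\label{basic}
\int_F|f|\le2\norm{f}_*|F|^{1/2},\qquad
\int_{\{|f|>\lambda\}}|f|\le\frac{2\norm{f}_*^2}{\lambda},\qquad
\int_F\frac{dy}{|x-y|}\le2(\pi|F|)^{1/2}.
\end{equation}
The quantity $\norm{f}_{*,F}^2$ is subadditive in $F$, and $\norm{\cdot}_*$ is equivalent to a norm.

\begin{definition}
A \emph{flow} is a jointly measurable family of measure-preserving maps $X_t$ of $\R^2$, invertible up to null sets, such that $X_0$ is the identity and $t\mapsto X_t(a)$ is absolutely continuous for almost every $a$. A \emph{Lagrangian solution} with datum $\omega^0\in L^1$ consists of $\omega$ and a flow such that, almost everywhere,
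\[
\omega(t,X_t(a))=\omega^0(a),\qquad \dot X_t(a)=(K*\omega)(t,X_t(a)).
\]
It is \emph{symmetric} if $\omega^0$ is odd in $x_2$ and $X_t$ commutes with $x\mapsto\bar x$ and preserves $\Hp$, up to null sets.
\end{definition}

We use two standard consequences of the DiPerna--Lions theory \cite{DL}; see also \cite{BBC}.
\begin{itemize}
\item[(DL1)] Every distributional solution $\omega\in L^\infty(0,T;L^1\cap L^2)$ of $\partial_t\omega+\dv((K*\omega)\,\omega)=0$ is Lagrangian.
\item[(DL2)] Suppose that smooth compactly supported data converge in $L^1\cap L^p$ for some $p>1$. Then a subsequence of the corresponding solutions converges to a global Lagrangian solution, and the flows converge locally in measure.
\end{itemize}

\begin{definition}
A \emph{nonnegative measure solution} is a weak-$*$ continuous family of nonnegative measures $\omega(t)$ of bounded mass such that, for all $\varphi\in C_c^\infty(\R^2)$,
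\begin{equation}\label{sym}
\frac{d}{dt}\int\varphi\,d\omega=\iint H_\varphi\,d\omega\,d\omega,\qquad
H_\varphi(x,y)=\tfrac12K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big),
\end{equation}
with $H_\varphi=0$ on the diagonal.
\end{definition}

This is the weak vorticity formulation of \cite{Delort,Schochet}. It includes Delort's solutions with nonnegative vorticity, as well as systems of positive point vortices.

Let $R_k$ be the Riesz transforms and let $\Gamma_{kl}$ be the kernel of $R_kR_l$. If $u$ is uniformly locally in $L^3$, we define the pressure on any ball $B_r(z)$, up to a constant, by
\begin{equation}\label{pressure}
p(x)=\sum_{k,l}R_kR_l\big(\mathbf 1_{B_{2r}(z)}u_ku_l\big)(x)+\sum_{k,l}\int_{|y-z|\ge2r}\big(\Gamma_{kl}(x-y)-\Gamma_{kl}(z-y)\big)u_ku_l\,dy .
\end{equation}
Different balls give the same $\nabla p$. For bounded $u$ this is the $BMO$ pressure used in \cite{CK}, and for smooth solutions of finite energy it is the usual pressure.

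\begin{lem}\label{loclem}
If $u$ is divergence-free and $r>0$, then
\begin{gather}
|u(x)|\le\frac Cr\norm{u}_{L^2(B_r(x))}+\int_{B_r(x)}\frac{|\omega(y)|}{|x-y|}\,dy,\label{BS}\\
\norm{u}_{L^3(B_r(z))}^3\le C\norm{u}_{L^2(B_{2r}(z))}^2\Big(\norm{\omega}_{*,B_{2r}(z)}+\frac1r\norm{u}_{L^2(B_{2r}(z))}\Big).\label{L3}
\end{gather}
\end{lem}

\begin{proof}
Let $\phi$ be the radial function supported in $\overline B_r$ with $\Delta\phi=\delta_0-|B_r|^{-1}\mathbf 1_{B_r}$. Then $\nabla^\perp\phi=(1-|x|^2/r^2)_+K$. Since $\Delta u=\nabla^\perp\omega$, the difference between $u(x)$ and its mean over $B_r(x)$ is $(\nabla^\perp\phi*\omega)(x)$. This gives \eqref{BS}.

For \eqref{L3}, let $w$ be the product of $u$ with a standard cutoff that equals one on $B_r(z)$ and is supported in $B_{2r}(z)$. Singular integrals are bounded on weak $L^2$. Hence $\norm{\nabla w}_*\le C(\norm{\curl w}_*+\norm{\dv w}_*)$, which is bounded by a multiple of the last factor in \eqref{L3}. Poincar\'e's inequality and \eqref{basic} give $\norm{w}_{BMO}\le C\norm{\nabla w}_*$. Now apply the interpolation inequality $\norm{w}_{L^3}^3\le C\norm{w}_{L^2}^2\norm{w}_{BMO}$.
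\end{proof}

The next lemma is the central estimate of the paper. We prove it in Section \ref{S:main}.

\begin{lem}\label{barrier}
There is $c_0>0$ with the following property. Let $X_t$, $0\le t\le\tau$, be a flow, let $L,Z>0$, and let $\norm{\theta}_*\le Z$. Suppose that for almost every $a$ whose trajectory meets $B_{3L}$,
\begin{equation}\label{hyp}
|\dot X_t(a)|\le Z+\int_{\{b\,:\,|X_t(a)-X_t(b)|<L\}}\frac{|\theta(b)|}{|X_t(a)-X_t(b)|}\,db\qquad\text{for almost every }t.
\end{equation}
Then for almost every $a\in B_L$, we have $|X_t(a)|\le2L$ for all $t\le\min\{\tau,c_0L/Z\}$.
\end{lem}

\section{Proof of Theorem \ref{main}}\label{S:main}

\begin{proof}[Proof of Lemma \ref{barrier}]
Rescale space by $L$ and time by $L/Z$, and replace $\theta(a)$ by $(L/Z)\theta(La)$. We may then assume that $L=Z=1$.

For a set $F$ of labels, let $V_F(t,a)$ be the integral in \eqref{hyp} restricted to $b\in F$. Because $X_t$ preserves measure, \eqref{basic} gives
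\begin{equation}\label{V}
\int_{F'}V_F\,da\le C|F'|^{1/2}\int_F|\theta|,\qquad
V_F\le C\min\{1,|F|^{1/2}\}\sup_F|\theta| .
\end{equation}
Splitting $\theta$ at height one, we see that every set $F'$ of labels obeying \eqref{hyp} satisfies
\begin{equation}\label{crude}
\int_{F'}|\dot X_t|\,da\le C\big(|F'|+|F'|^{1/2}\big).
\end{equation}

\emph{Step 1: the moving circle.} Set
\[
s_i=2^{-i/16},\qquad G_i=\{2^i<|\theta|\le2^{i+1}\},\qquad\text{so that }|G_i|\le4^{-i}.
\]
Fix $i_0\ge1$ so large that
\begin{equation}\label{i0}
2\sum_{i\ge i_0}s_i^{1/2}\le\frac14,\qquad\sum_{i\ge i_0}4^{-i}s_i^{-3}\le1 .
\end{equation}
Let $I>i_0$ be an integer, which will eventually tend to infinity, and put $\eta=2^{-I/4}$. Let $S\ge1$ be an absolute constant, chosen in Step 3. We work on the time interval $0\le t\le\min\{\tau,1/(4S)\}$.

We define a radius $\rho(t)$ and a set $\Omega(t)$ of \emph{marked} labels. Start from $\rho=5/4$ and $\Omega=B_1$. Let $\rho$ increase at speed $S$, with $\Omega$ fixed, and monitor the sets
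\[
F_i(t)=\{a\in G_i\setminus\Omega:\ |X_t(a)|<\rho+s_i\},\qquad i_0\le i\le I .
\]
Their measures are continuous in $t$, since the trajectories are continuous and circles are null sets. As soon as $|F_i|\ge4^{-i}s_i^{1/2}$ for some $i$, we make a \emph{move}: we add $F_i$ to $\Omega$ and increase $\rho$ by $2s_i$. Several moves may be made, one after another, at the same instant.

A label is marked only once and $|G_i|\le4^{-i}$, so there are at most $s_i^{-1/2}$ moves of index $i$. Hence the procedure has finitely many moves, and by \eqref{i0} they increase $\rho$ by at most $1/4$ in total. It follows that $\rho\le7/4$ and $|\Omega|\le\pi+1$. Every marked trajectory meets $B_3$, and so obeys \eqref{hyp}. Between moves,
\begin{equation}\label{quiet}
|F_i(t)|\le4^{-i}s_i^{1/2}\qquad\text{for }i_0\le i\le I .
\end{equation}

\emph{Step 2: the weighted integral.} Define
\begin{gather*}
D(t,a)=\rho(t)-|X_t(a)|,\qquad d=\eta+|D|,\\
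\Psi(D)=\int_D^\infty\frac{ds}{(\eta+|s|)^4},\qquad\Phi(t)=\int_{\Omega(t)}\Psi(D)\,da .
\end{gather*}
The function $\Psi$ is decreasing and Lipschitz. It equals $d^{-3}/3$ for $D\ge0$, and it is at least $\eta^{-3}/3$ for $D\le0$. We claim that $\Phi\le100$.

Before any move, $D\ge1/4$ on $B_1$, so $\Phi\le64\pi/3<68$. A move increases $D$ for every label, and the labels added in a move of index $i$ then have $D\ge s_i$. By \eqref{i0}, all the moves together increase $\Phi$ by at most $1$. Between moves, $\Phi$ is absolutely continuous by \eqref{crude}, and
\begin{equation}\label{dPhi}
\Phi'\le\int_\Omega d^{-4}\big(|\dot X_t|-S\big)\,da .
\end{equation}

\emph{Step 3: the mean speed.} We show that if $\Phi\le100$ and \eqref{quiet} holds, then
\begin{equation}\label{goal}
\int_\Omega d^{-4}|\dot X_t|\,da\le C_1+C_1\int_\Omega d^{-4}\,da ,
\end{equation}
where $C_1\ge1$ is independent of $I$ and $S$.

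First consider $\Omega^+=\{a\in\Omega:D\le-s_I/2\}$. The bound on $\Phi$ gives $|\Omega^+|\le300\eta^3$, and on this set $d^{-4}\le16s_I^{-4}=16/\eta$. By \eqref{crude}, $\Omega^+$ contributes at most $C\eta^{1/2}$ to the left side of \eqref{goal}.

On $\Omega\setminus\Omega^+$ we use \eqref{hyp} in the form
\[
|\dot X_t|\le1+V_{\{|\theta|\le2^{i_0}\}}+\sum_{i=i_0}^IV_{G_i\setminus\Omega}+V_{\{|\theta|>2^I\}}+V_\Omega .
\]
The second term is bounded by \eqref{V}. For the sum, \eqref{V} and \eqref{quiet} give $V_{F_i}\le Cs_i^{1/4}$. The remaining particles of $G_i\setminus\Omega$ lie outside $B_{\rho+s_i}$, whereas $|X_t(a)|<\rho+s_i/2$ for $a\in\Omega\setminus\Omega^+$. These particles therefore contribute at most $2^{i+1}4^{-i}\cdot2/s_i$. Both bounds are summable in $i$, so the sum is at most $C$.

For the fourth term, \eqref{V} and \eqref{basic} give
\[
\int_\Omega d^{-4}\,V_{\{|\theta|>2^I\}}\,da\le C\eta^{-4}2^{-I}=C .
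\]

It remains to estimate $V_\Omega$. For $j\in\mathbb Z$ let
\[
\Omega_j=\{a\in\Omega:\ 2^{-j}<d\le2^{1-j}\}.
\]
Since $\Psi\ge d^{-3}/3$, we have $|\Omega_j|\le C\min\{1,2^{-3j}\}$. Split $V_\Omega=V'+V''$, where $V'$ comes from those $b$ with $|X_t(a)-X_t(b)|\ge d(b)/2$. By \eqref{basic},
\[
V'\le2\int_\Omega\frac{|\theta|}{d}\,db\le C\sum_j2^j|\Omega_j|^{1/2}\le C .
\]
In $V''$ we have $|d(a)-d(b)|<d(b)/2$. So if $a\in\Omega_j$ and $b\in\Omega_k$, then $|j-k|\le1$. By \eqref{V}, \eqref{basic} and the Cauchy--Schwarz inequality,
\[
\int_\Omega d^{-4}V''\,da\le C\sum_{|j-k|\le1}2^{4j}|\Omega_j|^{1/2}|\Omega_k|^{1/2}\le C\sum_j2^{4j}|\Omega_j|\le C\int_\Omega d^{-4}\,da .
\]
This proves \eqref{goal}. We now choose $S=C_1$ and $c_0=1/(4S)$.

\emph{Step 4: conclusion.} By \eqref{dPhi} and \eqref{goal}, $\Phi'\le S$ between moves as long as $\Phi\le100$. Thus $\Phi\le68+1+1/4$ as long as $\Phi\le100$, and the claim of Step 2 follows by continuity. Since $B_1\subset\Omega$ and $\rho<2$, we obtain
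\[
\big|\{a\in B_1:\ |X_t(a)|>2\}\big|\le300\,\eta^3
\]
for each $t\le\min\{\tau,c_0\}$. The left side does not depend on $I$, so letting $I\to\infty$ shows that it vanishes. Applying this to rational times and using the continuity of the trajectories completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For any $L>0$, the vorticity at distance at least $L$ from a point contributes at most $\norm{\omega^0}_{L^1}/L$ to the velocity there. Hence \eqref{hyp} holds for almost every label, with
\[
\theta=\omega^0,\qquad Z=\norm{\omega^0}_*+\norm{\omega^0}_{L^1}/L .
\]
Given $t$, take $L=C\big(\norm{\omega^0}_*t+(\norm{\omega^0}_{L^1}t)^{1/2}\big)$, with $C$ so large that $t\le c_0L/Z$. Cover the plane by countably many balls of radius $L$ and apply Lemma \ref{barrier} in each. This gives $|X_t(a)-a|\le3L$ for almost every $a$. Continuity of the trajectories removes the dependence of the null set on $t$. The last assertion follows from (DL1).
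\end{proof}

\section{Proof of Theorem \ref{exist} and Corollary \ref{local}}

\begin{proof}[Proof of Theorem \ref{exist}]
Suppose first that $u^0$ is smooth and compactly supported. Let $u$ be the global smooth solution, with flow $X_t$, and set
\[
\delta(t)=\sup_{s\le t}\ \sup_a|X_s(a)-a| .
\]
This is finite and continuous. We show that $\delta(t)\le2e^{CAt}$ and that \eqref{growth} holds.

\emph{Step 1: the local energy.} Fix a smooth $\chi$ with $\mathbf 1_{B_1}\le\chi\le\mathbf 1_{B_2}$. Let $r\ge1$, and suppose that $\delta(t_*)\le r$. The vorticity in $B_{8r}(z)$ at a time $t\le t_*$ comes from $B_{9r}(z)$. That ball is covered by $Cr^2$ unit balls, so
\begin{equation}\label{Zr}
\norm{\omega(t)}_{*,B_{8r}(z)}\le CAr\qquad\text{for all }z\text{ and all }t\le t_* .
\end{equation}
Put
\[
e(t)=\sup_z\int\chi\Big(\frac{x-z}{r}\Big)|u(t,x)|^2\,dx,\qquad\text{so that }e(0)\le C_2A^2r^2 .
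\]
The time derivative of this integral is $\int(|u|^2+2p)\,u\cdot\nabla[\chi((x-z)/r)]\,dx$, in which a constant may be subtracted from $p$. Use \eqref{pressure} on $B_{2r}(z)$. Its first term has $L^{3/2}$ norm at most $C\norm{u}_{L^3(B_{4r}(z))}^2$. Its second term is at most
\[
Cr\int_{|y-z|\ge4r}\frac{|u|^2}{|y-z|^3}\,dy\le\frac{Ce}{r^2}.
\]
Together with \eqref{L3} and \eqref{Zr}, this gives
\[
e(t)\le e(0)+C\int_0^t\Big(Ae+\frac{e^{3/2}}{r^2}\Big)\,ds .
\]
As long as $e\le2C_2A^2r^4$, Gronwall's lemma gives $e(t)\le C_2A^2r^2\exp(C_3At)$. By continuity,
\begin{equation}\label{er}
e(t)\le C_2A^2r^4\ \text{ for }t\le t_*,\qquad\text{provided }\delta(t_*)\le r\text{ and }\exp(C_3At_*)\le r^2 .
\end{equation}

\emph{Step 2: the displacement.} Let $t_k=kc_1/A$, where $c_1>0$ is small and $\exp(C_3c_1)\le4$. We prove by induction that $\delta(t_k)\le2^k$. This is clear for $k=0$. Assume it for $k$, and set $r=2^{k+1}$ and $L=r/8$. Let $t_*\in[t_k,t_{k+1}]$ satisfy $\delta(t_*)\le r$. Then \eqref{Zr} and \eqref{er} apply, and \eqref{BS} yields
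\[
|u(t,x)|\le CAr+\int_{B_L(x)}\frac{|\omega(t,y)|}{|x-y|}\,dy\qquad\text{for }t\le t_* .
\]

Fix $z$ and consider the flow starting at time $t_k$. No particle moves more than $2r$ between two times in $[t_k,t_*]$. So a particle that comes within $L$ of a trajectory meeting $B_{3L}(z)$ lies in $B_{4L+4r}(z)\subset B_{8r}(z)$ at time $t_k$. Therefore the hypotheses of Lemma \ref{barrier} hold about $z$, with
\[
\theta=\omega(t_k)\mathbf 1_{B_{8r}(z)},\qquad Z=CAr .
\]
The time $c_0L/Z$ is an absolute multiple of $1/A$, and we choose $c_1$ so that it is at least $c_1/A$. Since $z$ is arbitrary and the flow is continuous, no particle moves more than $3L$ from its position at time $t_k$. Thus
\[
\delta(t_*)\le r/2+3r/8<r .
\]
By continuity we may take $t_*=t_{k+1}$, which closes the induction. Hence $\delta(t)\le2e^{CAt}$, and \eqref{Zr} and \eqref{er} give \eqref{growth}.

\emph{Step 3: general data.} Write $u^0=\nabla^\perp\psi$. By \eqref{L3}, $u^0$ is uniformly locally in $L^3$ with norm at most $CA$. By Morrey's inequality we may therefore assume that $|\psi(x)|\le CA(1+|x|)$. Let $u^0_n$ be the mollification, at scale $1/n$, of $\nabla^\perp(\chi(x/n)\psi)$. Then $\norm{u_n^0}_{ul}\le CA$ and $u_n^0\to u^0$ in $L^2_{loc}$. The corresponding solutions $u_n$ obey \eqref{growth}. On any fixed ball, the initial vorticity of $u_n$ is eventually just the mollification of $\omega^0$. So Step 2 shows that $u_n$ obeys \eqref{cone} for each fixed $r,z,t$ once $n$ is large.

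On bounded time intervals, $u_n$ is bounded in $W^{1,3/2}_{loc}$ by elliptic regularity. By \eqref{pressure} and \eqref{L3}, $\partial_tu_n$ is bounded in $W^{-1,3/2}_{loc}$. The Aubin--Lions lemma gives a subsequence converging in $C([0,T];L^3_{loc})$ for every $T$. The kernel in the second term of \eqref{pressure} is $O(|y|^{-3})$, so its tails are uniformly small and the pressure formula passes to the limit. The limit is a weak solution of $(E)$, and it satisfies \eqref{growth} and \eqref{cone} by weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
If the statement fails, there are $R_n\to\infty$ and solutions $u_n$ that satisfy the hypotheses with $R=R_n$ but violate the conclusion. The compactness argument of Step 3 uses only \eqref{growth} and \eqref{pressure}. So a subsequence converges in $C([0,T];L^3_{loc})$ to a solution $u$ with pressure \eqref{pressure} and with the same datum as $u^{(1)}$.

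By \eqref{cone} with $q=\infty$, the vorticity of $u_n$ is bounded by $\norm{\omega^{(1)}(0)}_{L^\infty}$ on $[0,T]\times B_{R_n-R(T)}$. Hence the $u_n$ are eventually uniformly H\"older continuous in space on each fixed ball, and they converge locally uniformly. The limit has bounded vorticity, and it has bounded velocity by \eqref{BS} and \eqref{growth}. Solutions with bounded velocity, bounded vorticity and pressure \eqref{pressure} are determined by their data \cite{Serfati}, \cite[Theorem 1]{CK}. Thus $u=u^{(1)}$, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Fix a nonzero $\zeta\in C_c^\infty(B_1)$ that is odd in $x_2$ and satisfies $0\le\zeta\le1$ on $\Hp$. Set
\[
\omega^0=\sum_{n\ge1}\omega_n^0,\qquad\omega_n^0(x)=\frac{v_n}{r_n}\,\zeta\Big(\frac{x-2^{-n}e_1}{r_n}\Big),\qquad v_n=\log^2(1/r_n).
\]
The radii $r_n\le2^{-n-3}$ will be chosen inductively, each sufficiently small in terms of the earlier ones. The supports are disjoint. We have $\norm{\omega_n^0}_{L^p}=C_pv_nr_n^{2/p-1}$ and $\norm{K*\omega_n^0}_{L^2}=Cv_nr_n$, and both are summable when $p<2$. Applying (DL2) to the partial sums gives a symmetric Lagrangian solution.

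Now take any symmetric Lagrangian solution. Let $\omega_n$ be the transport of $\omega^0_n$ by its flow, and let $u_n=K*\omega_n$. Fix $n$ and abbreviate
\[
r=r_n,\qquad v=v_n,\qquad m=vr,\qquad\ell=\log(1/r).
\]
Constants in this section may depend on $\zeta$. The mass of $\omega_n$ in $\Hp$ is a fixed multiple of $m$, and $\int|\omega_n(y)|\,|x-y|^{-1}dy\le Cv$.

Write $u=u_n+b+g$, where $b=\sum_{k<n}u_k$ and $g=\sum_{k>n}u_k$. The field $b$ has integrable and bounded vorticity. So for some $M\ge1$ depending only on $r_1,\dots,r_{n-1}$,
\[
|b|\le M,\qquad|b(x)-b(y)|\le M|x-y|\log\big(e+|x-y|^{-1}\big).
\]
By symmetry, $b_2=0$ on the axis $x_2=0$. If the later radii are small enough, then
\[
\int|\omega_n|\,|g|\le Cv\sum_{k>n}v_kr_k\le r^3 .
\]

Consider the quantities
\[
P=\int_\Hp x_2\,\omega_n,\qquad Q=\int_\Hp x_1\,\omega_n,\qquad
\mathcal E=\iint_{\Hp\times\Hp}\log\frac{|x-\bar y|}{|x-y|}\,\omega_n(x)\omega_n(y)\,dx\,dy .
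\]
The bounds above make the derivatives of their integrands along trajectories integrable, so we may differentiate in Lagrangian variables. Initially $P$ is a fixed positive multiple of $mr$, $\mathcal E$ is a fixed positive multiple of $m^2$, and $Q\ge0$.

The field $u_n$ does not contribute to $P'$ or to $\mathcal E'$. On $\Hp$ we have $|b_2|\le CM\ell(x_2+r)$. Also $\int\log(e+|x-y|^{-1})|\omega_n(y)|\,dy\le C\ell m$, because $|\omega_n|\le m/r^2$. Therefore
\[
|P'|\le CM\ell(P+mr),\qquad|\mathcal E'|\le CM\ell m^2 .
\]
It follows that
\begin{equation}\label{PE}
P\le Cmr\quad\text{and}\quad\mathcal E\ge cm^2\qquad\text{for }0\le t\le\tau:=\frac{c}{M\ell}.
\end{equation}

The Biot--Savart law in the half-plane gives, at almost every time,
\begin{equation}\label{Q}
Q'\ge\frac{\mathcal W}{2\pi}-CMm,\qquad
\mathcal W=\iint_{\Hp\times\Hp}\frac{x_2+y_2}{|x-\bar y|^2}\,\omega_n(x)\omega_n(y)\,dx\,dy\ge0 .
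\end{equation}
We claim that \eqref{PE} implies $\mathcal W\ge cmv$. By scaling, we may take $r=v=1$ in proving this. Let $s=x_2+y_2$. Since $|x-\bar y|^2\le|x-y|^2+s^2$, the kernel of $\mathcal E$ is at most $\frac12\log(1+s^2/|x-y|^2)$. Fix $\gamma\in(0,1)$ and distinguish three regions.
\begin{itemize}
\item If $|x-y|\le\gamma$, the kernel is at most $s/|x-y|$. This region contributes at most $C\gamma P$.
\item If $|x-y|>\gamma$ and $s>\gamma^{-3}$, the kernel is at most $C(s/\gamma)^{1/2}\le C\gamma s$. This region also contributes at most $C\gamma P$.
\item Otherwise the kernel is at most $s^2/|x-y|^2\le C_\gamma\,s/|x-\bar y|^2$.
\end{itemize}
Thus $\mathcal E\le C\gamma P+C_\gamma\mathcal W$, and a small choice of $\gamma$ proves the claim.

Integrating \eqref{Q} and recalling that $v=\ell^2$, we find that for every $t\ge\tau$,
\[
\frac{Q(t)}{\int_\Hp\omega_n}\ge cv\tau-CMt\ge\frac{c\,\ell}{M}-CMt .
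\]
Choose $r_n$ so small that $\tau\le1/n$ and that the right side exceeds $n$ for all $t\le n$. Then for $1/n\le t\le n$, the function $\omega_n(t)$ is positive on a subset of $\Hp\cap\{x_1>n\}$ of positive measure. All the $\omega_k$ are nonnegative on $\Hp$, so the same is true of $\omega(t)$. Since $n$ is arbitrary, the support of $\omega(t)$ is unbounded for every $t>0$. \qed

\section{Proof of Theorem \ref{sign}}

Let $M_n(t)=\int|x|^{2n}\,d\omega(t)$. We first extend \eqref{sym} to polynomials. Suppose that $\varphi$ is a polynomial of degree at most $2n$, with $n\ge1$, and let $\chi$ be a standard cutoff. The kernels $H_{\varphi\chi(\cdot/R)}$ are bounded by $C_\varphi(1+|x|+|y|)^{2n-2}$, uniformly in $R\ge1$. By induction on $n$, all moments are therefore locally bounded in time, and \eqref{sym} holds for $\varphi$ by dominated convergence. The kernel $H_\varphi$ vanishes for linear $\varphi$ and for $\varphi=|x|^2$. Hence
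\[
\int x\,d\omega(t)=0,\qquad M_1(t)=J .
\]

For $\varphi=|x|^{2n}$ a direct computation gives
\[
H_\varphi=\frac{n}{2\pi}\,N(x,y)\sum_{k+l=n-2}|x|^{2k}|y|^{2l},\qquad
N(x,y)=\frac{(x^\perp\cdot y)\,(|x|^2-|y|^2)}{|x-y|^2},
\]
with $N=0$ on the diagonal. The function $N$ is symmetric. We have $|x^\perp\cdot y|\le|x-y|\min\{|x|,|y|\}$ and $|x|^2-|y|^2-|x-y|^2=2y\cdot(x-y)$. These give
\[
|N|\le2|x||y|,\qquad|N-x^\perp\cdot y|\le2|y|^2 .
\]
We use the first bound when $k,l\ge1$. When $l=0$ we use the second, noting that $x^\perp\cdot y$ integrates to zero in $y$. The term $k=0$ is treated symmetrically. For $n\ge3$ the result is
\begin{equation}\label{mom}
M_n'\le\frac n\pi\Big(2JM_{n-2}+\sum_{\substack{k+l=n-2\\k,l\ge1}}M_{k+1/2}\,M_{l+1/2}\Big).
\end{equation}

Define $\rho(t)$ by $\rho^4=16R_0^4+\kappa Jt$, where $\kappa$ is a large absolute constant. We may assume that $J>0$, since otherwise $\omega(t)$ is concentrated at the origin. We claim that
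\begin{equation}\label{claim}
M_n(t)\le2Jn^{-2}\rho(t)^{2n-2}\qquad\text{for all integers }n\ge1 .
\end{equation}
This holds for $n=1$. It also holds at $t=0$ for every $n$, because $M_n(0)\le JR_0^{2n-2}$ and $n^2\le2\cdot4^{n-1}$.

Let $n\ge3$, and assume \eqref{claim} for all indices up to $n-2$. For $1\le k\le n-3$, the Cauchy--Schwarz inequality gives
\[
M_{k+1/2}\le(M_kM_{k+1})^{1/2}\le2Jk^{-2}\rho^{2k-1}.
\]
Since $\sum_{k+l=n-2,\ k,l\ge1}k^{-2}l^{-2}\le Cn^{-2}$, it follows from \eqref{mom} that
\[
M_n'\le CJ^2n^{-1}\rho^{2n-6}.
\]
The derivative of the right side of \eqref{claim} is $\kappa J^2(n-1)n^{-2}\rho^{2n-6}$. This is the larger of the two if $\kappa$ is large, independently of $n$, and so \eqref{claim} holds for $n$.

In particular, \eqref{claim} holds for $n=3$. The missing case $n=2$ then follows from
\[
M_2\le(M_1M_3)^{1/2}\le(2/9)^{1/2}J\rho^2\le J\rho^2/2 .
\]
Induction now gives \eqref{claim} for every $n$. Finally, for $\lambda>1$,
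\[
\omega(t)\big(\{|x|\ge\lambda\rho\}\big)\le(\lambda\rho)^{-2n}M_n\le2J\rho^{-2}\lambda^{-2n},
\]
which tends to zero as $n\to\infty$. Hence $\omega(t)$ is supported in $\overline B_{\rho(t)}$. \qed

\end{document}
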